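\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\phi}{\varphi}
\newcommand{\F}{\mathbf F}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\Ss}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\e}{\mathrm e}
\newcommand{\ee}{\mathbf e}
\newcommand{\step}[1]{\vskip 5pt\noindent\textsc{#1}}

\title{On divisors of $T^n-1$ of a prescribed degree modulo primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Assuming GRH, Pollack and Thompson showed that $T^n-1$ has a divisor of degree $m$ over $\F_p$ for only $O_p(x/(\log m)^{2/35})$ integers $n\le x$. We find the true order of magnitude. For $x\ge m^{1+\epsilon}$ it is
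\[ \frac{x(\log\log\log m)^{\delta}}{(\log m)^{\delta}(\log\log m)^{3/2-\delta}},\qquad \delta=0.08607\ldots, \]
and we give the corresponding expression for all $m\le x/2$. The lower bound is unconditional for every $p$. The upper bound is unconditional for almost all $p$, and also when one asks for a divisor of degree $m$ modulo every prime. For a fixed $p$ it follows from GRH unless $m$ is very close to $x$, and we identify the statement about multiplicative orders that is equivalent to a bound $o(x)$. We also find the best possible dependence on $[F:\Q]$ in the Pollack--Thompson estimate for the $F$-practical numbers of a number field $F$.
\end{abstract}
\maketitle

\section{Introduction}
For a field $F$, write $\D_F(n)$ for the set of degrees of the divisors of $T^n-1$ in $F[T]$, and call $n$ \emph{$F$-practical} if $\D_F(n)=\{0,1,\dots,n\}$. For example, the irreducible factors of $T^{35}-1$ over $\Q$ have degrees $1,4,6,24$, so that $12\notin\D_\Q(35)$. Modulo any prime $p$, however, the last factor breaks into pieces of one common degree dividing $12$, and so $12\in\D_{\F_p}(35)$.

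Thompson \cite{Th1} proved that there are $\asymp x/\log x$ $\Q$-practical numbers up to $x$, and Pomerance, Thompson and Weingartner \cite{PTW} later found an asymptotic formula. Pollack and Thompson \cite{PT} obtained the order $x/\log x$ over any number field, with a constant that grows rapidly with the discriminant. A short argument gives the correct dependence on the degree.

\begin{thm}\label{thm:nf}
Let $F$ be a number field of degree at most $D$. For $x\ge2$, the number of $F$-practical $n\le x$ is $\ll x\log\log(3D)/\log x$. For each $D$, some such $F$ satisfies the reverse inequality for all large $x$. The implied constants are absolute.
\end{thm}

Our main concern is the other problem studied in \cite{PT}, that of counting the $n\le x$ for which $\D_F(n)$ contains a given integer $m$. It is modelled on a question of Erd\H{o}s \cite{Er} about sums of distinct divisors, on which see the recent work of Hughes \cite{Hu}. Put
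\begin{align*}
N_p(x,m)&:=\#\{n\le x: m\in\D_{\F_p}(n)\},\\
N_*(x,m)&:=\#\{n\le x: m\in\D_{\F_p}(n)\text{ for every prime }p\}.
\end{align*}
Under the Riemann Hypothesis for Dedekind zeta functions (GRH), \cite[Theorem 1.3]{PT} gives $N_p(x,m)\ll_p x/(\log m)^{2/35}$, with the exponent $1/13$ when $m\le x^{1-1/\log\log x}$. The lower bound recorded there is $x/\log m$. We know of no later improvement to either bound.

Write $\log_k$ for the $k$th iterate of the logarithm. For $16\le m\le x/2$, set
\begin{gather*}
\delta:=1-\frac{1+\log_22}{\log2},\qquad \Theta(v):=v^{-\delta}(\log 2v)^{-3/2},\\
L:=\log_2m\,\log_3m,\qquad y:=\min\{m,x/m\},\\
G(\sigma):=\frac{\sigma+\log y}{\log m}\,\Theta\Big(1+\frac{\log y}{\sigma}\Big),\qquad M(x,m):=xG(L).
\end{gather*}

\begin{thm}\label{thm:main}
Uniformly for $16\le m\le x/2$, we have $N_*(x,m)\asymp M(x,m)$. In particular, $N_p(x,m)\gg M(x,m)$ for every prime $p$.
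\end{thm}

At the two ends of the range,
\[ M(x,m)\asymp_\epsilon\frac{x(\log_3m)^\delta}{(\log m)^\delta(\log_2m)^{3/2-\delta}}\quad(x\ge m^{1+\epsilon}),\qquad M(x,m)\asymp\frac{xL}{\log x}\quad(x\asymp m). \]
The next theorem gives the matching upper bound over a single field.

\begin{thm}\label{thm:p}
Let $16\le m\le x/2$.
\begin{enumerate}
\item Assume GRH. For each prime $p$,
\[ N_p(x,m)\ll_p M(x,m)+x(\log_2m)^2/\log m. \]
Hence $N_p(x,m)\asymp_p M(x,m)$ for $m\le x\exp(-(\log_2x)^3)$.
\item Let $P\ge(\log m)^{200}$. Unconditionally, all but $O(\pi(P)/\log_2m)$ primes $p\le P$ satisfy $N_p(x,m)\asymp M(x,m)$ for every $x\ge2m$, with absolute implied constants.
\end{enumerate}
\end{thm}

For $x\ge m^3$, the proof of \cite[Theorem 1.2]{PT} bounds the count over $\Q$ by $O(M(x,m)/(\log_3m)^\delta)$. So the behavior of $T^{35}-1$ is typical: in this range, as $m\to\infty$, almost no $n$ counted by $N_*(x,m)$ has $m\in\D_\Q(n)$.

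For a fixed $p$ we fall short in two respects. In the top range of $m$, our bounds may differ by a factor of order $\log_2x/\log_3x$. Also, we have not removed GRH. We show in \S\ref{sec:last} that any unconditional bound $o(x)$ would settle an open problem on multiplicative orders.

The upper bounds refine the method of \cite{Er} and \cite{PT}. The quantity $L$ enters as the normal order of $\log(n/\lambda(n))$, found by Erd\H{o}s, Pomerance and Schmutz \cite{EPS}. The lower bound starts from Ford's construction \cite{Fo2} of integers with well-spread divisors. Our task is to turn such divisors into an exact representation of $m$. Like Hughes \cite{Hu}, we use auxiliary primes to dilate a set of known sums. The new point is that a typical $\Phi_d$ has more than $(\log d)^A$ factors modulo $p$, for any fixed $A$. Because of this, it suffices to find, for each additive character, just one available degree at which the character is not close to $1$.

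Theorem \ref{thm:nf} is proved in \S\ref{sec:nf}, Theorem \ref{thm:main} in \S\S\ref{sec:up}--\ref{sec:low}, and Theorem \ref{thm:p} in \S\ref{sec:p}.

\subsection*{Notation}
The letters $p,q,\varpi$ denote primes, $\omega(n)$ counts distinct prime factors, and $\lambda$ is Carmichael's function. We write $\|t\|$ for the distance from $t$ to $\Z$, and $\ee(t)=\exp(2\pi it)$. An integer is \emph{$z$-smooth} if all its prime factors are at most $z$, and \emph{$z$-rough} if all exceed $z$.

We call $n=q_1\cdots q_k$, where $q_1\le\dots\le q_k$, \emph{$t$-dense} if $q_j\le tq_1\cdots q_{j-1}$ for all $j$. Equivalently \cite{Te}, consecutive divisors of $n$ have ratio at most $t$. If $n$ is $t$-dense, then $n/w$ is $tw$-dense for $w\mid n$, and $nq$ is $t$-dense for $q\le tn$.

We often use the following consequence of the Brun--Titchmarsh inequality, for $z\ge16$:
\begin{equation}\label{eq:BT}
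\sum_{q\le z,\ q\equiv1\ (\mathrm{mod}\ r)}\frac1q\ll\frac{\log_2z}{\phi(r)}.
\end{equation}
The same bound holds in every class modulo $r$ if we keep only the primes $q>r^2$.

\section{Proof of Theorem \ref{thm:nf}}\label{sec:nf}
We need an estimate of Saias \cite{Sa}, in the form given by Pomerance and Weingartner \cite[Lemmas 3 and 4]{PW}.

\begin{lem}\label{lem:dense}
For $x,z\ge1$ and $t\ge2z$, the number of $z$-rough, $t$-dense $n\le x$ is
\[ \ll 1+\frac{x\log t}{\log(xt)\log(2z)}. \]
If $z$ is large, $t=z^2$ and $x\ge z^4$, then this number is $\asymp x/\log x$.
\end{lem}

By partial summation, if $z$ and $V$ are large and $U\ge\max\{z^4,V\}$, then
\begin{equation}\label{eq:densesum}
\sum_{\substack{U<n\le UV\\ n\ z\text{-rough},\ z^2\text{-dense}}}\frac1n\gg\frac{\log V}{\log U}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:nf}]
The irreducible factors of $\Phi_d$ over $F$ have degree $\phi_F(d):=[F(\zeta_d):F]$. Put $i(q):=(q-1)/\phi_F(q)=[F\cap\Q(\zeta_q):\Q]$. The fields $F\cap\Q(\zeta_q)$ are linearly disjoint, so $\prod_qi(q)\le D$. With $w:=2+\log D$, at most $2w$ primes therefore have $i(q)>1$.

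Let $n>1$ be $F$-practical and let $I:=\max_{q\mid n}i(q)$. Given $q\mid n$, let $n_1$ be the part of $n$ composed of primes below $q$. A divisor of degree $n_1+1$ must involve some $\Phi_d$ with $d\nmid n_1$, whence $(q-1)/I\le n_1+1$. So $n$ is $3I$-dense. By Lemma \ref{lem:dense}, the $n\le x$ with $I\le w^2$ number $O(x\log w/\log x)$. If $I=i(q)>w^2$, then $n/q$ is $3q^2$-dense, which leaves $O(x\log q/(q\log x))$ choices. Summing over at most $2w$ primes $q>w^2$ proves the upper bound.

For the lower bound we may assume that $D$ is large, since $F=\Q$ serves otherwise. Now let $w:=\frac12\log D$, let $K$ be the product of the primes up to $w$, and let $F:=\Q(\zeta_K)$. Its degree is at most $4^w\le D$. Every $s\mid K$ is $F$-practical, and those $s>w^2$ satisfy $\sum1/s\gg\log w$: multiply a squarefree number below $w^{2/3}$ by three distinct primes from $(w^{2/3},w]$.

If $n$ is $F$-practical, $q\nmid n$ and $q\le n$, then $nq^j$ is $F$-practical. Indeed, $\phi_F(dq^i)\mid\phi_F(d)\phi(q^i)$ for $d\mid n$, so $\D_F(nq^j)$ contains the sums $\sum_{i=0}^j a_i\phi(q^i)$ with $0\le a_i\le n$, and these fill $[0,nq^j]$. Hence $se$ is $F$-practical for each $s>w^2$ as above and each $w$-rough, $w^2$-dense $e$. Lemma \ref{lem:dense} finishes the proof.
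\end{proof}

\section{Proof of Theorem \ref{thm:main}: the upper bound}\label{sec:up}
Let $\ell_p^*(d)$ be the order of $p$ modulo the largest divisor of $d$ prime to $p$, and put $i_p(q):=(q-1)/\ell_p^*(q)$. For $\psi=\ell_p^*$ or $\psi=\lambda$, define
\[ \D_\psi(n):=\Big\{\sum_{d\mid n}s_d:\ \psi(d)\mid s_d,\ 0\le s_d\le\phi(d)\Big\}. \]
The irreducible factors of $\Phi_d$ over $\F_p$ have degree $\ell_p^*(d)$, so $\D_{\F_p}(n)=\D_{\ell_p^*}(n)$. We always have $\ell_p^*(d)\mid\lambda(d)$, and Dirichlet's theorem supplies a $p$ with equality for all $d\mid n$. Hence $\bigcap_p\D_{\F_p}(n)=\D_\lambda(n)$, as in \cite{Th2}. Note that $\psi(d)\mid\psi(dd')$, and that $\psi(dd')\mid\psi(d)\phi(d')$ when $(d,d')=1$.

Multiples of $m$ are counted by $N_*(x,m)$, so Theorems \ref{thm:main} and \ref{thm:p} are trivial for bounded $m$. From now on, $m$ is large. We have $G(\sigma)\gg\sigma/\log m$ and
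\begin{equation}\label{eq:G}
G(\sigma)\ll G(L)(\sigma/L)^{1/2}+\sigma/\log m\qquad(\sigma\ge L).
\end{equation}

The first lemma is contained in Ford's theorem \cite[Theorem 1(v), (vi)]{Fo}.

\begin{lem}\label{lem:ford}
If $2\le H\le z\le x^{0.99}$, then $O(x\,\Theta(\log z/\log H))$ integers $n\le x$ have a divisor in $(z/H,z]$.
\end{lem}

\begin{lem}\label{lem:index}
Let $z:=m^4$. There is an absolute constant $C\ge1$ such that all but $O(x/\log m)$ integers $n\le x$ have at most $10\log_2m$ distinct prime factors up to $z$, and satisfy
\[ \frac{\phi(d)}{\lambda(d)}\le\e^{CL},\qquad\frac{\phi(d)}{\ell_p^*(d)}\le\e^{CL}\prod_{q\mid d}i_p(q) \]
for all $z$-smooth $d\mid n$ and all $p$.
\end{lem}
\begin{proof}
Let $n^\circ$ be the product of the primes $q\le z$ dividing $n$. Call a squarefree $z$-smooth $d$ admissible if $\omega(d)\le10\log_2m$ and $\omega(q-1)\le10\log_2m$ for all $q\mid d$. Since
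\[ \sum_{n\le x}2^{\omega(n^\circ)}\ll x\log z,\qquad\sum_{j\le z}2^{\omega(j)}/j\ll(\log z)^2, \]
we may assume that $n^\circ$ is admissible. We may also assume that the squarefull part of $n$ is at most $(\log m)^2$.

Let $\theta:=1/\log_3m$ and $I(d):=\phi(d)/\lambda(d)$. For $q\nmid d$ we have $I(dq)=I(d)\gcd(q-1,\lambda(d))$. If $d$ is admissible, expanding the gcd over the divisors of $\lambda(d)$ and using \eqref{eq:BT} gives
\[ \sum_{q\le z}\frac{\gcd(q-1,\lambda(d))^\theta}q\ll\log_2m\prod_{\varpi\mid\lambda(d)}\Big(1+O\Big(\frac{\varpi^\theta-1}\varpi\Big)\Big)\ll\log_2m. \]
To see the last step, use $\varpi^\theta-1\ll\theta\log\varpi$ for $\varpi\le(\log_2m)^4$. There are at most $100(\log_2m)^2$ other factors, each equal to $1+O((\log_2m)^{-2})$. Consequently
\[ \sum_{d\text{ admissible}}\frac{I(d)^\theta}d\le\sum_{j\ge0}\frac{(C'\log_2m)^j}{j!}=(\log m)^{C'}. \]
So $I(n^\circ)\le\e^{(C'+1)L}$ with at most $x/\log m$ further exceptions. For $d\mid n^\circ$ we have $I(d)\le I(n^\circ)$ and $\lambda(d)\le\ell_p^*(d)\prod_{q\mid d}i_p(q)$. Passing to a general $z$-smooth $d\mid n$ costs a factor of at most $(\log m)^2$.
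\end{proof}

\begin{prop}\label{prop:up}
Let $\psi=\lambda$ or $\ell_p^*$, let $\sigma\ge L$, and let $w\le\e^\sigma$ be a positive integer. Consider the multiples $n\le x$ of $w$ such that $m\in\D_\psi(n)$ and
\[ \phi(d)\le\e^\sigma\psi(d)\quad\text{whenever $d\mid n$ and $\psi(d)\le m$.} \]
Their number is $O(xG(\sigma)/w)$, with an absolute constant.
\end{prop}
\begin{proof}
Put $H:=\e^\sigma$. We may assume $H\le m^{1/1000}$, since otherwise $G(\sigma)\gg1$. Sets of size $O(x/H^2)$ can be ignored. So we may assume that $n>x/H^2$ and, by a first moment estimate, that the divisors of $n$ up to $m/H^2$ sum to less than $m$. A representation of $m$ then uses some $d>m/H^2$. As $\psi(d)\le m$, we have $\phi(d)\le mH$, and so $d\le mH^2$. If $m\le x^{9/10}$, we finish by applying Lemma \ref{lem:ford} to $n/w$, which has a divisor in $(m/H^3,mH^2]$.

Now let $m>x^{9/10}$, so that $y=x/m$. We first dispose of the $n$ that are not $yH^6$-dense. Such an $n$ factors as $n_1n_2$, where $n_2>1$ is $yH^6n_1$-rough. With $\Delta:=n_2-\phi(n_2)$,
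\[ \sum_{d\mid n,\ n_2\nmid d}\phi(d)=n_1\Delta\le\frac{n_2\,\omega(n_2)}{yH^6}\le\frac{n_2}{yH^5}<m. \]
So a multiple of $n_2$ is used in representing $m$, and $i:=\phi(n_2)/\psi(n_2)$ is an integer not exceeding $H$. Moreover, $0\le m-j\phi(n_2)/i\le n_1\Delta$ for some integer $1\le j\le in_1$. It follows that
\[ |m-jn_2/i|\le n_1\Delta\le x/(n_1H^5). \]
Given $n_1,i,j$, this leaves at most $1+2ix/(jn_1H^5)$ values of $n_2$. Since $n_1\le\sqrt x/H^3$, the total is $\ll x/H^4+x(\log x)^2/H^3\ll x/H^2$.

Put $Y:=yH^7$ and $X:=x/w$. For the remaining $n$, the number $n/w$ is $Y$-dense. By considering $n/d$, we see that it has a divisor in $(Y/H^{12},Y]$. Let $\A$ be the set of $Y$-smooth numbers with a divisor in this interval. Letting $x\to\infty$ in Lemma \ref{lem:ford} (or arguing trivially if $Y<H^{12}$) gives
\[ R:=\sum_{a\in\A}\frac1a\ll\Theta\Big(1+\frac{\log y}\sigma\Big)\log Y\ll G(\sigma)\log x. \]
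For $a\in\A$, fix a divisor $d_a$ in the interval. Then $\log(a/d_a)=\sum_{q^j\mid a/d_a}\log q$, and each $a/q^j$ arising here lies in $\A$. Hence
\[ \sum_{a\in\A}\frac{\log a}a\ll R\log Y,\qquad\sum_{a\in\A,\ a\le X}\log\frac a{d_a}\ll XR. \]
Write $n/w=ab$, with $a\in\A$ and $b$ being $Y$-rough. By the second estimate, $O(\sqrt x+XR/\log x)$ values of $n$ have $b=1$. If $b>1$, then $X/a>Y>\log x$ and $b$ is $Y^2a$-dense. By Lemma \ref{lem:dense} there are $\ll X\log(Ya)/(a\log x\log Y)$ such $b$. By the first estimate, these add up to $O(XR/\log x)$.
\end{proof}

If $\lambda(d)\le m$, then $d$ is $(m+1)$-smooth. So Lemma \ref{lem:index} and Proposition \ref{prop:up}, with $w=1$ and $\sigma=CL$, prove the upper bound in Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:main}: the lower bound}\label{sec:low}
\subsection{Preliminary estimates}
It suffices to treat $2\le x/m\le m^{\epsilon_0}$, for a small absolute constant $\epsilon_0>0$. Indeed, that case and partial summation show that the $n\le m^{1+\epsilon_0/2}$ with $m\in\D_\lambda(n)$ satisfy $\sum1/n\gg\Theta(\log m/L)\log m$. For $x>m^{1+\epsilon_0}$, multiply each such $n$ by the $z$-rough numbers up to $x/n$, where $z=m^{\epsilon_0/4}$ if $x\le m^5$ and $z=m^2$ otherwise. There are $\gg x/(n\log m)$ multipliers, and each product arises $O(1)$ times.

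So assume that $y=x/m\le m^{\epsilon_0}$. We say that a property holds for \emph{typical} $n$ if it fails for only $O(x/(\log m)^2)$ integers $n\le x$. Put $\epsilon:=10^{-4}$, and call a squarefree $d$ \emph{ample} if $\omega(d)\ge\epsilon\log_2m$.

\begin{lem}\label{lem:typ}
There are absolute constants $c_0>0$ and $K\in\Z$, $K\ge2$, such that for typical $n$:
\begin{enumerate}
\item $\omega(n)\le10\log_2m$;
\item every ample $d\mid n$ has $\phi(d)/\lambda(d)\ge\e^{c_0L}$;
\item for each $r>K$, at most $\frac1{10}\log_2m$ primes $q\mid n$ satisfy $q\equiv1\pmod r$.
\end{enumerate}
\end{lem}
\begin{proof}
At most $x(\e S/j)^j$ integers $n\le x$ have $j$ distinct prime factors in a set with reciprocal sum $S$. This gives (i). By \eqref{eq:BT}, it also bounds the exceptions to (iii) by $x\sum_{r>K}(C/\phi(r))^{(\log_2m)/10}$, which is acceptable for large $K$.

For (ii), let $z:=\sqrt{\log_2m}$ and let $\eta>0$ be a small constant. By the Brun--Titchmarsh inequality, the primes $q\le x$ for which $q-1$ has no prime factor in $(z^\eta,z]$ have reciprocal sum $O(\eta\log_2m+\log_3m)$. If $\eta$ is small enough, a typical $n$ has at most $\frac\epsilon2\log_2m$ such factors. If $j\ge1$ primes dividing $d$ are $1$ modulo $\varpi$, then $\varpi^{j-1}\mid\phi(d)/\lambda(d)$. So each ample $d\mid n$ has $\phi(d)/\lambda(d)\ge z^{\eta\epsilon(\log_2m)/2}4^{-z}$, which proves (ii).
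\end{proof}

Let $C_0$ be a large absolute constant, chosen in \S\ref{sec:finish}, and put
\[ E:=\lfloor\e^{c_0L/C_0}\rfloor,\qquad r_0:=K!. \]
Then $E$ exceeds any fixed power of $\log m$. Define
\[ \Ss(n):=\Big\{\sum_{d\mid n}s_d:\ \lambda(d)\mid s_d,\ 0\le s_d\le\phi(d)/E\Big\}\subset[0,n/E]. \]
If $(n,n')=1$, then
\begin{equation}\label{eq:prod}
\sum_{d\mid n'}\phi(d)a_d\in\Ss(nn')\qquad\text{for all }a_d\in\Ss(n).
\end{equation}
Say that a real number $\theta$ \emph{resonates} with a set $A$ if $\|\theta a\|\le\frac1{10}$ for all $a\in A$. In that case, any average of $\ee(\theta a)$ over $A$ has squared modulus greater than $\frac12$.

\subsection{Key lemmas}
The first two lemmas show that dilating by $q-1$, for several primes $q$, destroys resonance.

\begin{lem}\label{lem:rat}
A typical $n$ has the following property. Let $\xi$ be a reduced fraction with denominator $r>E$. Let $A$ be $\{0,1\}$, or a set $\Ss(b)$ with $b\le\sqrt r$ and $\#A\ge2$. Let $t\ge0$ be least with $(\#A)^{2^t}\ge r$. Then among any $20(t+1)$ distinct primes $q>r^2$ dividing $n$, there are distinct $q_0,\dots,q_t$ such that $\xi$ does not resonate with
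\[ \Big\{(q_0-1)\sum_{d\mid q_1\cdots q_t}\phi(d)a_d:\ a_d\in A\Big\}. \]
\end{lem}
\begin{proof}
Fix $\xi$ and $A$, and note that $t\le2\log_2r$. Resonance depends only on the residues $x_i:=q_i-1\bmod r$. Take these to be independent and uniform. Let
\[ P:=\sum_{S\subset\{1,\dots,t\}}(a_S-a_S')\prod_{i\in S}x_i, \]
with all $a_S,a'_S$ independent and uniform in $A$. The probability of resonance is at most $2\,\mathbf E\,\ee(\xi x_0P)=2\,\mathbf P(r\mid P)$.

All the coefficients of $P$ vanish with probability at most $1/r$. Otherwise, their gcd $g$ with $r$ is at most $\sqrt r$, and for each $\varpi\mid r/g$ the polynomial $P/g$ has a coefficient prime to $\varpi$. We claim that a multilinear polynomial $P'$ in $t$ uniform $\varpi$-adic integer variables, having a unit coefficient, satisfies
\[ \mathbf E\,\varpi^{v_\varpi(P')/2}\le(1-\varpi^{-1/2})^{-t}. \]
Write $P'=P_0+x_tP_1$. Given the other variables, $v_\varpi(P')$ exceeds $\min\{v_\varpi(P_0),v_\varpi(P_1)\}$ by at least $j$ with probability at most $\varpi^{-j}$. One of $P_0,P_1$ has a unit coefficient, so the claim follows by induction. By the Chinese remainder theorem and Markov's inequality,
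\[ \mathbf P(r\mid P)\le r^{-1}+r^{-1/4}\exp\big(O(t\sqrt{\log r})\big)=r^{-1/4+o(1)}. \]

By the remark after \eqref{eq:BT}, passing from uniform residues to primes in $(r^2,x]$, weighted by $1/q$, costs a factor $O(\log_2r\log_2m)^{t+1}=r^{o(1)}$. So the resonant tuples satisfy $\sum1/(q_0\cdots q_t)\le r^{-1/5}$. An exceptional $n$ is divisible by $20$ disjoint resonant tuples, for some $\xi\bmod1$ and some $A$. There are $\ll x\sum_{r>E}r^{3/2}r^{-4}\ll x/E$ such $n$.
\end{proof}

\begin{lem}\label{lem:minor}
Fix $0<c<1$ and $C\ge10$. Let $E\le X\le m$ and $Q:=X^C$. There is a constant $C'=C'(c,C)$ such that a typical $n$ has the following property. Suppose that $b\le X$ and $\#\Ss(b)\ge X^c$, and that $C'$ distinct primes $q\in(Q,Q^2]$ dividing $n$ satisfy $\|\theta(q-1)a\|\le\frac1{20}$ for all $a\in\Ss(b)$. Then $\|r\theta\|\le2X/Q$ for some integer $1\le r\le X$.
\end{lem}
\begin{proof}
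Suppose the conclusion fails, and round $\theta$ to a fraction $\theta_1$ with denominator $\lceil Q^3\rceil$. Then $\|r\theta_1\|>X/Q$ for $1\le r\le X$, and each $\theta_1(q-1)$ resonates with $A:=\Ss(b)$. For $U\ge Q/2$, summing geometric series gives
\[ \sum_{U<u\le2U}\Big|\frac1{\#A}\sum_{a\in A}\ee(\theta_1ua)\Big|^2\ll\frac U{\#A}+\frac QX\ll UX^{-c}. \]
So for given $\theta_1$ and $b$, the primes in question have reciprocal sum at most $X^{-c/2}$. There are $\ll xQ^3X^{1-cC'/2}$ exceptional $n$, and this is at most $x/X$ for large $C'$.
\end{proof}

Let $\nu(b)$ be the number of intervals $[E^j,E^{j+1})$, $j\in\Z$, containing a divisor of $b$. The next lemma adapts Ford's argument \cite[\S2]{Fo2}, adding control at every scale.

\begin{lem}\label{lem:base}
Let $1\le k\le2\log_2m$ be an integer. There is a set $\B$ of products of $k-1$ distinct primes from $(E,E^{2^k}]$ such that
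\[ \sum_{b\in\B}1/b\gg2^{(1-\delta)k}k^{-3/2}. \]
For $b\in\B$ and $0\le i\le k$, the $E^{2^{k-i}}$-smooth part $b_i$ of $b$ satisfies
\[ \omega(b/b_i)\ge i-1,\qquad\log b_i\le C_*(i+1)2^{k-i}\log E,\qquad\nu(b_i)\gg2^{k-(1+\epsilon)i}. \]
Here $C_*\ge1$ and the implied constants are absolute and independent of $C_0$.
\end{lem}
\begin{proof}
Let $n_1,n_2,\dots$ be independent Poisson variables of mean $1$, and put $h_j:=j-n_1-\dots-n_j$. By the ballot theorem \cite[Chapter 1]{Ta}, for $h\ge1$,
\[ \beta(j,h):=\mathbf P(h_1,\dots,h_j\ge1,\ h_j=h)=\frac hj\,\mathbf P(h_j=h). \]
Thus $\beta(j,h)\ll hj^{-3/2}$, $\beta(j,1)\asymp j^{-3/2}$ and $\beta(h^2,h)\gg h^{-2}$. Let $\gamma(i,h)$ be the probability that the walk, started at $h$, stays positive for $i$ steps and ends at $1$. Since $\beta(h^2,h)\gamma(i,h)\le\beta(h^2+i,1)$, we have
\[ \gamma(i,h)\ll h^2(i+1)^{-3/2},\qquad\text{and trivially}\quad\gamma(i,h)\le\mathbf P(n_1+\dots+n_i=i+h-1). \]
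Condition on the event $\mathcal E$ that $h_1,\dots,h_k\ge1$ and $h_k=1$. For $0\le i<k$,
\[ \mathbf P(h_{k-i}=h\mid\mathcal E)\ll h\Big(\frac k{k-i}\Big)^{3/2}\gamma(i,h). \]
The first bound for $\gamma$ shows that $\sum_{j\le k}2^{-h_j}$ has bounded conditional mean. The second, with $k/(k-i)\le i+1$ and Chernoff's inequality, shows that for a large constant $C$ we have, with conditional probability at least $\frac9{10}$,
\begin{equation}\label{eq:env}
h_{k-i}\le\epsilon i+C\qquad(0\le i<k).
\end{equation}

For each $j\le k$, draw $n_j$ primes independently from $(E^{2^{j-1}},E^{2^j}]$, with probabilities proportional to $1/q$. List them block by block, and let $b$ be their product. They are distinct with probability $1-o(1)$. Let $W$ count the pairs of subsets of the list whose products are within a factor $E$ of each other. There are $O(2^{k+a})$ pairs whose last disagreement is in position $a$. If this position belongs to block $j$, then each such pair is counted with probability $O(2^{-j})$, by Mertens' theorem. So
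\[ \mathbf E(W\mid n_1,\dots,n_k)\ll2^k\Big(1+\sum_{j\le k}2^{-h_j}\Big). \]
By Cauchy--Schwarz, $\nu(b)\ge4^{k-1}/W$. Hence, with conditional probability at least $\frac12$, the number $b$ is squarefree, \eqref{eq:env} holds, and $\nu(b)\gg2^k$. Let $\B$ be the set of these $b$.

Each block of primes has reciprocal sum $\log2+O(1/\log E)$, and $k=o(\log E)$. So a given $b\in\B$ occurs with unconditional probability $\asymp(\e\log2)^{-k}/b$. As $\e\log2=2^{1-\delta}$ and $\mathbf P(\mathcal E)\asymp k^{-3/2}$, the bound for $\sum1/b$ follows. Finally, $\omega(b/b_i)=i-1+h_{k-i}$ lies between $i-1$ and $(1+\epsilon)i+C$. Summing over the blocks bounds $\log b_i$, and the inequality $\nu(b)\le2^{1+\omega(b/b_i)}\nu(b_i)$ bounds $\nu(b_i)$.
\end{proof}

The last lemma will deal with characters very close to the trivial one.

\begin{lem}\label{lem:arch}
Fix $0<\kappa<1$, and let $C_1:=\lceil52/\kappa\rceil$. Suppose that $E^{10}\le Y\le m$, and put $y_0:=Y^{10}$ and $J:=1+\lfloor\log Y/\log E\rfloor$. Let $\U\subset[0,J)$ be a set of at least $4\kappa J$ integers, and let $f_j\in[\frac12E^{-j-1},2E^{-j}]$ for $j\in\U$. For $j\in\U$ and a prime $q\in(y_0E^{-j-1},y_0E^{-j}]$, put
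\[ A_q:=\Big\{\frac{y_0}{q-1}\sum_{i\in\U,\ i\ge j}a_if_i:\ a_i\in\Z,\ 0\le a_i<E\Big\}\subset[0,3E^2]. \]
There is a family of tuples $(q_1,\dots,q_{C_1})$ of such primes, with $\sum1/(q_1\cdots q_{C_1})\gg_\kappa1$, each having the following property. For every real $\xi\in[E^2,Y]$, some $\alpha\in\bigcup_iA_{q_i}$ satisfies $\|\xi\alpha\|>\frac1{20}$.
\end{lem}
\begin{proof}
Call $j\in\U$ an anchor if $\#(\U\cap[j,j+h))\ge\kappa h$ for all integers $1\le h\le J$. As in the rising sun lemma, we can work from left to right and cover the other elements of $\U$ by disjoint subintervals of $[0,2J)$ on which $\U$ has density below $\kappa$. So there are at least $2\kappa J$ anchors. We use only primes belonging to anchors. These exceed $Y^8$ and have reciprocal sum $\gg_\kappa1$.

By rounding, it is enough that no $\xi\in E^{-3}\Z\cap[E^2,Y]$ should resonate with all the $A_{q_i}$. Fix such a $\xi$ and an anchor $j$, and let $h:=\lfloor\log\xi/(2\log E)\rfloor\ge1$. Select at least $\kappa h/3$ elements $i$ of $\U\cap[j,j+h)$, spaced at least $3$ apart. The corresponding sums $\sum a_if_i$ form a set $A$ with $\#A\ge E^{\kappa h/3}\ge\xi^{\kappa/12}$. Its positive differences $\Delta$ lie in $[\frac14E^{-j-h},3E^{1-j}]$.

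For $\frac12y_0E^{-j-1}\le U\le y_0E^{-j}$, the function $u\mapsto\xi y_0\Delta/u$ has a monotone derivative on $[U,2U]$, with modulus between $\sqrt\xi/(16U)$ and $\frac12$. The Kusmin--Landau inequality gives
\[ \sum_{U<u\le2U}\Big|\frac1{\#A}\sum_{a\in A}\ee(\xi y_0a/u)\Big|^2\ll\frac U{\#A}+\frac U{\sqrt\xi}\ll U\xi^{-\kappa/12}. \]
Hence the primes $q$ for which $\xi$ resonates with $A_q$ have reciprocal sum $O(\xi^{-\kappa/12}\log m)$, which is at most $\xi^{-\kappa/13}$. The tuples to be discarded have total weight at most $\sum_\xi\xi^{-4}\ll E^{-3}$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:main}}\label{sec:finish}
Put
\[ y_0:=E^{-2}\max\{y,E^{C_0/2}\},\qquad Y:=y_0^{1/10},\qquad X:=\max\{y_0^{100},\exp\sqrt{\log m}\}. \]
Let $k$ be the largest integer with $C_*2^k\log E\le\log Y$. We choose $C_0$ so large that $k\ge1$ and $Y\ge E^{10}$. Then $2^k\asymp1+\log y/L$. Take $\B$ from Lemma \ref{lem:base}, so that each $b\in\B$ is at most $Y$.

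For $b\in\B$, let $\U$ be the set of $j$ for which $[E^j,E^{j+1})$ contains a divisor $c_j$ of $b$ with $\omega(c_j)\le\omega(b)/2$, and fix such $c_j$. The symmetry $d\mapsto b/d$ gives $\#\U\ge\nu(b)/3$, so $\U$ satisfies the hypothesis of Lemma \ref{lem:arch} with an absolute $\kappa$. Write $u(d)$ for the largest multiple of $\lambda(d)$ not exceeding $\phi(d)/E^6$. If $u(d)\ne0$, then $u(d)\ge\phi(d)/(2E^6)$. Say that $b$ has \emph{type I} if $u(b/c_j)\neq0$ for all $j\in\U$, and \emph{type II} otherwise. Set
\[ f_j:=E^6u(b/c_j)/\phi(b)\quad\text{(type I)},\qquad f_j:=1/\phi(c_j)\quad\text{(type II)}. \]

We consider the integers $n_0n\in(3x/4,x]$, where $n_0\le E$ and
\[ n=b\,g\,w_0\,e_1\,w_1\,w_2\,w_3\,e_2, \]
with the factors chosen as follows.
\begin{itemize}
\item $b\in\B$, and $w_0=q_1\cdots q_{C_1}$ comes from Lemma \ref{lem:arch}, applied to $\U$ and the $f_j$.
\item $g$ is a product of $100+r_0$ primes $q\equiv-1\pmod{r_0}$ from $(Y^{1/4},Y^{1/2}]$.
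\item $e_1\in(X^4,X^8]$ is $y_0$-rough and $y_0^2$-dense.
\item $w_1$ is a product of $C_2$ primes from $(X^2,X^4]$. We put $n_1:=bge_1w_1$ and $Q:=X^{C_3}$, with $C_3\ge10$ so large that always $n_1\le Q/X^6$.
\item $w_2$ is a product of $C_4$ primes from $(Q,Q^2]$.
\item $w_3$ is a product of $C_5$ primes from $(X^2,X^4]$, with $C_5$ so large that always $w_3\ge Q^4bw_0w_1w_2$.
\item $e_2>\sqrt m$ is $Q^2$-rough and $Q^4$-dense.
\end{itemize}
The absolute constants $C_2,\dots,C_5$ and $1/\epsilon_0$ are taken large, in that order. Observe that $ge_1$ and $ge_1w_3$ are $Y^{1/2}$-dense, and that $w_3e_2$ is $X^4$-dense.

\step{Step 1: Counting.} Choose everything except $e_2$ and the last prime $q$ of $w_3$. Then choose $e_2$ so that $W:=x/(n_0n/q)$ lies in $[2X^2,X^4)$, and finally choose $q\in(3W/4,W]$, in $\gg W/\log X$ ways. By \eqref{eq:densesum}, $\sum1/e_1\gg1$ and $\sum1/e_2\gg\log X/\log m$. So the number of choices is
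\[ \gg x\,\frac{\log E}{\log m}\sum_{b\in\B}\frac1b\gg M(x,m). \]
Sorting prime factors by size recovers $n_0$, $bgw_0$, $e_1w_1w_2w_3$ and $e_2$ from $n_0n$. The second of these has $O(1)$ prime factors above $Y^{1/4}$, and the third has $O(1)$ above $X^2$. So each product arises $O(1)$ times.

Since $M(x,m)\gg x/\log m$, we may assume that $n$ is squarefree and that $n_0n$ is typical in the sense of Lemmas \ref{lem:typ}--\ref{lem:minor}. As $n$ is $E$-rough, $\phi(d)\sim d$ uniformly for $d\mid n$. It remains to prove that $m\in\D_\lambda(n_0n)$.

\step{Step 2: The structure of $n_1$.} Let $R:=\exp((\log m)^{1/1000})$. Then
\begin{equation}\label{eq:many}
n_1\text{ has at least }\tfrac13\log_2m\text{ prime factors above }R^2.
\end{equation}
If $\log Y\ge(\log m)^{1/4}$, Lemma \ref{lem:base} finds these in $b$, because $0.249/\log2>\frac13$. Otherwise we find them in $e_1$. Its $R^2$-smooth part is at most $\exp((\log m)^{1/4})$, by Lemma \ref{lem:typ}(i). Each further prime at most doubles $\log(y_0^2e)$, where $e$ is the product so far, and $\log e_1\ge\sqrt{\log m}$. This proves \eqref{eq:many}.

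Next let $R\le z\le X$. We claim that there are a divisor $b'\le\sqrt z$ of $bge_1$ and an integer $0\le i\le k$, with $i=0$ if $z\ge Y^{10}$, such that
\begin{equation}\label{eq:spread}
\log\#\Ss(b')\gg2^{-2\epsilon i}\log z,\qquad\#\{q\mid b:\ q>z^2\}\ge i/2-O(1).
\end{equation}
The implied constants do not depend on $C_2,\dots,C_5$.

If $z\ge Y^{10}$, multiply the primes of $ge_1$ in increasing order for as long as the product $e$ stays at most $z^{1/4}$. Then $e$ is $Y^{1/2}$-dense and $e\ge z^{1/10}$. So $e$ has a divisor in $[Y^{3j},Y^{3j+1/2}]$ whenever $1\le Y^{3j}\le e$. Thus $b':=be$ has $\nu(b')\gg\nu(b)\log z/\log Y\gg\log z/\log E$.

If $z<Y^{10}$, take the least $i\ge0$ with $2C_*(i+1)2^{k-i}\log E\le\log z$, and let $b':=b_i$. Then $i\le k$ and $\log z\ll(i+1)2^{k-i}\log E$. Lemma \ref{lem:base} gives the second half of \eqref{eq:spread}, as well as $\nu(b')\gg2^{-2\epsilon i}\log z/\log E$.

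In both cases $2^{\omega(b')}\ge\nu(b')\ge(\log m)^{2\epsilon}$, so one of $d$ and $b'/d$ is ample for each $d\mid b'$. Hence $b'$ has at least $\nu(b')/6$ ample divisors whose ratios to one another exceed $E^2$. By Lemma \ref{lem:typ}(ii), these satisfy $u(d)\asymp d/E^6$. So the sums $\sum a_du(d)$ over them, with $0\le a_d<E$, are distinct elements of $\Ss(b')$. Thus $\#\Ss(b')\ge E^{\nu(b')/6}$, proving \eqref{eq:spread}.

\step{Step 3: Rational resonances.} We show that if a reduced fraction $\xi$ with denominator $r\le X$ resonates with $\Ss(n_1)$, then $r\mid r_0$.

Suppose that $r>R$. Use \eqref{eq:spread} with $z=r$, and take $A=\Ss(b')$ in Lemma \ref{lem:rat}. Then $t\le2\epsilon i+O(1)$. If $C_2$ is large enough, $bw_1$ has at least $20(t+1)$ prime factors above $r^2$, and none divides $b'$. Lemma \ref{lem:rat} and \eqref{eq:prod} give a contradiction.

Suppose that $r\le R$ and $r\nmid r_0$. Then some prime power $r_1>K$ divides $r$. By \eqref{eq:many} and Lemma \ref{lem:typ}(iii), there is a $d\mid n_1$ composed of $\lceil\epsilon\log_2m\rceil$ primes, none equal to $1$ modulo $r_1$. So $\xi':=\xi\lambda(d)$ is not an integer. As $j\lambda(d)\in\Ss(d)$ for $0\le j\le E$, resonance forces the denominator of $\xi'$ to exceed $E$. Apply Lemma \ref{lem:rat} to $\xi'$ and $A=\{0,1\}$. Here $t\le\frac1{500}\log_2m$, so \eqref{eq:many} supplies enough primes dividing $n_1/d$. Again \eqref{eq:prod} gives a contradiction.

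\step{Step 4: Real resonances.} Let $\eta:=1/(100r_0)$. Suppose first that $\|\theta a\|\le\eta$ for all $a\in\Ss(n_1w_2)$. By \eqref{eq:spread} with $z=X$, we can apply Lemma \ref{lem:minor} to $b'$ and the primes of $w_2$, provided that $C_4$ is large. So $\theta$ is within $2X/Q$ of a fraction with denominator at most $X$. Since $n_1\le Q/X^6$, this fraction resonates with $\Ss(n_1)$. By Step 3,
\begin{equation}\label{eq:near}
\|r_0\theta\|\le2r_0X/Q\le X^{-5}.
\end{equation}

We now prove the stronger implication
\begin{equation}\label{eq:bohr}
\|\theta a\|\le\eta\ \text{ for all }a\in\Ss(n)\cap[0,m/E]\quad\Longrightarrow\quad\|r_0\theta\|<y_0E^{20}/n.
\end{equation}
Write $\vartheta:=\|r_0\theta\|$. For $e\mid w_3e_2$, the set $\phi(e)\Ss(n_1w_2)$ lies in $\Ss(n)\cap[0,m/E]$, because $w_0\ge y$. So \eqref{eq:near}, applied to $\theta\phi(e)$, gives $\|\vartheta\phi(e)\|\le X^{-5}$. From one divisor $e$ to the next, $\phi(e)$ grows by a factor of at most $2X^4$. By induction, $\vartheta\phi(e)\le X^{-5}$ for all these $e$. In particular, $\vartheta\le1/(w_3e_2)$.

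Put $\rho:=1$ if $b$ has type I. If $b$ has type II, then some $b/c_j$ is not ample, so $k\le1+2\epsilon\log_2m$ and $X=\exp\sqrt{\log m}$. The doubling argument used for \eqref{eq:many} then shows that $e_2$ is ample, and we put $\rho:=E^6u(e_2)/\phi(e_2)\in[\frac12,1]$. For $e\mid ge_1w_3$, let
\[ Z(e):=\rho\,\phi(n/e)/E^6. \]
Given $j\in\U$ and $q_i\mid w_0$, write $d=n/(ec_jq_i)$. Then
\[ \frac{Z(e)f_j}{q_i-1}=u(d')\phi(d/d'),\qquad\text{where } d'=b/c_j\text{ (type I) or }d'=e_2\text{ (type II)}. \]
This is a multiple of $\lambda(d)$ not exceeding $\phi(d)/E^6$. So for each $\alpha\in A_{q_i}$, the number $Z(e)\alpha/y_0$ belongs to $\Ss(n)$, and it is at most $3n/(E^4y_0)\le m/E$. With $\xi(e):=\vartheta Z(e)/y_0$, we get $\|\xi(e)\alpha\|\le r_0\eta<\frac1{20}$. By the choice of $w_0$, no $\xi(e)$ lies in $[E^2,Y]$.

But $\xi(ge_1w_3)\le bw_0w_1w_2/w_3\le1$, and the values of $\xi$ at consecutive divisors differ by a factor of at most $2Y^{1/2}\le Y/E^2$. Hence $\xi(1)<E^2$, which gives \eqref{eq:bohr}.

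\step{Step 5: Representing $m$.} If $y\le E^{C_0/2}$, let $d_*:=n$. Otherwise let $d_*:=n/(c_jq_1)$, where $j$ is the index belonging to $q_1$, so that $y_0/E<c_jq_1<y_0E$. In both cases $d_*$ is ample, by \eqref{eq:many}, and
\[ n_0\phi(d_*)\ge m,\qquad l:=\lambda(d_*)\le n/(y_0E^{20}). \]

Let $V$ be the list consisting of $0$ and all $2^j\lambda(d)\le\min\{\phi(d),m\}/E$, where $d\mid n$ and $j\ge0$. It has at most $(\log m)^9$ entries, and every element of $\Ss(n)\cap[0,m/E]$ is a subsum of $V$. For $\theta\in l^{-1}\Z/\Z$, let $\mu(\theta)$ be the mean of $\ee(\theta v)$ over $V$. If $r_0\theta\ne0$, then $\|r_0\theta\|\ge1/l$, so \eqref{eq:bohr} yields a $v\in V$ with $\|\theta v\|\ge(\log m)^{-10}$. Such a $v$ also exists if $r_0\theta=0$ and $\mu(\theta)\ne1$. Since $0\in V$, in either case
\[ 1-|\mu(\theta)|\gg(\log m)^{-29}. \]
Take $h:=\lceil(\log m)^{31}\rceil$. For any multiple $a$ of $r_0$, these $\theta$ contribute $o(1)$ to $\sum_\theta\ee(-\theta a)\mu(\theta)^h$. Every other $\theta$, including $0$, contributes $1$. So $a$ is congruent modulo $l$ to a sum of $h$ entries of $V$, with repetition allowed.

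Each prime $q\mid g$ has $\phi(q)\equiv-2\pmod{r_0}$. So some subsum $m_0\le m/2$ of $\phi(1)$ and these $\phi(q)$ is congruent to $m$ modulo $r_0$. Taking $a=m-m_0$, and using $h\le E/2$, we obtain
\[ m-m_0\equiv\sum_{d\mid n}s_d\pmod l,\qquad\lambda(d)\mid s_d,\quad0\le s_d\le\phi(d),\quad\sum_{d\mid n}s_d\le m/2. \]
Here $s_d=0$ if $d$ is $1$ or a prime, since such $d$ give no entry of $V$. We may also take $s_{d_*}=0$. Then $m-m_0-\sum s_d=jl$, where $0\le j\le n_0I$ and $I:=\phi(d_*)/l\ge n_0$. Because $I\ge n_0$, we can write $j=\sum_{d\mid n_0}a_d\phi(d)$ with $0\le a_d\le I$. Each $a_d\phi(d)l$ is a multiple of $\lambda(dd_*)$ not exceeding $\phi(dd_*)$, and the divisors $dd_*$ have not yet been used. Hence $m\in\D_\lambda(n_0n)$. This completes the proof of Theorem \ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:p}}\label{sec:p}
Only upper bounds are needed. Let $z:=m^4$. The primes $q\ne p$ with $\ell_p^*(q)\le m$ divide $\prod_{j\le m}(p^j-1)$, so
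\begin{equation}\label{eq:few}
\#\{q:\ell_p^*(q)\le m\}\ll m^2\log p.
\end{equation}
If no such prime above $z$ divides $n$, then every $d\mid n$ with $\ell_p^*(d)\le m$ is $z$-smooth, and Lemma \ref{lem:index} applies to it.

\begin{proof}[Proof of (i)]
Implied constants may depend on $p$. By \eqref{eq:few}, we can discard the $n$ having a prime factor $q>z$ with $\ell_p^*(q)\le m$. Call $q$ bad if $q=p$ or $i_p(q)>q^{1/3}$, and good otherwise. On GRH, a theorem of Kurlberg and Pomerance (\cite[Theorem 23]{KP}; see \cite[Lemma 4.2]{PT}) shows that there are $O(t\log_2t/(\log t)^2)$ bad primes up to $t$. Hence
\begin{equation}\label{eq:bad}
\sum_{q\text{ bad}}\frac{(\log q)^{1/2}}q\ll1,\qquad\sum_{q\le z,\ q\text{ bad}}\frac{\log q}q\ll(\log_2m)^2.
\end{equation}
The Chebotarev theorem on GRH \cite{LO}, applied to $\Q(\zeta_j,p^{1/j})$, gives
\[ \#\{q\le t:j\mid i_p(q)\}\ll\frac{\pi(t)}{j\phi(j)}+t^{1/2}\log(jt). \]
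Summing over $j\le t^{1/3}$, we find that $\sum i_p(q)^{1/4}\ll\pi(t)$, the sum being over good $q\le t$. So the mean over $n\le x$ of $\prod i_p(q)^{1/4}$, taken over the good $q\le z$ dividing $n$, is at most $(\log m)^{O(1)}$. Thus this product of the $i_p(q)$ is at most $\e^L$ for all but $O(x/\log m)$ values of $n$.

Sort the remaining $n$ by the product $w$ of their bad prime factors up to $z$. Lemma \ref{lem:index} lets us apply Proposition \ref{prop:up} with $\sigma=(C+1)L+\log w$. By \eqref{eq:G} and \eqref{eq:bad},
\[ N_p(x,m)\ll x\sum_w\frac1w\Big(G(L)\big(1+(\log w)^{1/2}\big)+\frac{\log w}{\log m}\Big)\ll M(x,m)+\frac{x(\log_2m)^2}{\log m}. \]
The first term dominates when $\log y\ge(\log_2m)^3$.
\end{proof}

\begin{proof}[Proof of (ii)]
We use Linnik's device of applying the large sieve to a high power. Call a prime $q\in(\sqrt P,z]$ irregular if $|\sum_{p\le P}\chi(p)|>\pi(P)/(\log m)^{10}$ for some nonprincipal $\chi$ modulo $q$. For $\sqrt P<t\le z$, let $j:=\lceil2\log t/\log P\rceil$, so that $t^2\le P^j\le t^4$. The multiplicative large sieve gives
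\[ \sum_{q\le t}\sum_{\chi\ne\chi_0}\Big|\sum_{p\le P}\chi(p)\Big|^{2j}\le2P^jj!\,\pi(P)^j. \]
So there are at most $2(\log m)^{22j}\le2t^{0.44}$ irregular primes up to $t$, and their reciprocal sum is $O(P^{-1/4})$. For every other $q\le z$ and every $r\mid q-1$, the proportion of primes $p\le P$ with $p\neq q$ and $r\mid i_p(q)$ is $\ll1/r+(\log m)^{-10}$. (For $q\le\sqrt P$, use the Brun--Titchmarsh inequality.)

Let $\mathcal P_1(p)$ consist of the irregular primes, the $q\le z$ with $q\ne p$ and $i_p(q)>(\log m)^4$, and the $q>z$ with $\ell_p^*(q)\le m$. Let $\mathcal P_2(p)$ consist of the other $q\le z$, $q\ne p$, with $i_p(q)>(\log_2m)^4$. On average over $p\le P$,
\[ \sum_{q\in\mathcal P_1(p)}\frac1q\ll\frac1{(\log m)^2},\qquad\sum_{q\in\mathcal P_2(p)}\frac{i_p(q)^{1/2}}q\ll\frac1{\log_2m}. \]
For $q\le z$, this follows by summing the proportion above over $r=i_p(q)$ and using \eqref{eq:BT}. For $z<q\le\sqrt P$, apply Brun--Titchmarsh to the at most $m^2$ classes modulo $q$ of order at most $m$. For $q>\max\{z,\sqrt P\}$, use \eqref{eq:few}.

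So all but $O(\pi(P)/\log_2m)$ primes $p\le P$ exceed $\log m$, have first sum at most $1/\log m$, and have second sum at most $1$. Fix such a $p$. All but $O(x/\log m)$ integers $n\le x$ are prime to $p$, have no prime factor in $\mathcal P_1(p)$, and satisfy $\prod_{q\mid n,\,q\in\mathcal P_2(p)}i_p(q)^{1/2}\le\log m$. For $n$ as in Lemma \ref{lem:index}, the other prime factors $q\le z$ contribute at most $\e^{40L}$ to $\prod i_p(q)$. Now apply Proposition \ref{prop:up} with $w=1$ and $\sigma=(C+41)L$.
\end{proof}

\section{Concluding remarks: The role of GRH}\label{sec:last}
It is conjectured, and known on GRH, that $\ell_p^*(q)=q^{1-o(1)}$ for almost all primes $q$. As far as we know, unconditional results stop near the exponent $\frac12$; see Erd\H{o}s and Murty \cite{EM}. A logarithmic form of the conjecture is exactly what is needed for a nontrivial bound on $N_p$.

\begin{prop}
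Fix a prime $p$. Then $\sup_{x\ge2m}N_p(x,m)/x\to0$ as $m\to\infty$ if and only if
\[ \sum_{q\le z}\frac{\log\ell_p^*(q)}q\sim\log z\qquad(z\to\infty). \]
\end{prop}
\begin{proof}[Proof (sufficiency)]
The condition says that $\sum_{q\le z}q^{-1}\log i_p(q)=o(\log z)$. By Markov's inequality, \eqref{eq:few} and Lemma \ref{lem:index}, there is then a $\sigma=o(\log m)$, $\sigma\ge L$, for which all but $o(x)$ integers $n\le x$ satisfy the displayed hypothesis of Proposition \ref{prop:up}. Moreover, $G(\sigma)\ll(\sigma/\log m)^\delta=o(1)$.
\end{proof}
\begin{proof}[Proof (necessity)]
Suppose the condition fails. By Mertens' estimates, there are an $\eta>0$ and arbitrarily large $z$ such that the primes $q\le z$ with $i_p(q)>z^\eta$ have reciprocal sum at least $\eta$. All of these primes exceed $z^\eta$. Weight a pair $(q,q')$ of them by $1/(qq')$. By Brun--Titchmarsh, the pairs with $\gcd(q-1,q'-1)>K$ have weight
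\[ \ll_\eta\sum_{K<r\le z^{\eta/2}}\frac1{\phi(r)^2}+\sum_{r>z^{\eta/2}}\frac{(\log z)^2}{r^2}. \]
So for a large integer $K=K(\eta)$, the other pairs have weight at least $\eta^2/2$.

Take one of these other pairs, and let $e$ be a product of $\lceil6/\eta\rceil$ distinct primes from $(z^{\eta/2},z^\eta]$. Each prime factor of $e$ is less than $i_p(q)$. By induction on these factors, the sums $\sum_{d\mid e}a_d\phi(d)$ with $0\le a_d\le i_p(q)$ fill $[0,e\,i_p(q)]$. Thus the divisors $dq$, where $d\mid e$, supply every multiple of $\ell_p^*(q)$ up to $z^3$, and similarly for $q'$. The number $m:=\lfloor z^3\rfloor$ is a nonnegative integer combination of $\ell_p^*(q)$ and $\ell_p^*(q')$, plus a remainder below $K$, which the divisors of $2^K$ supply. So $m\in\D_{\F_p}(n)$ whenever $2^Kqq'e\mid n$.

The multiples of $2^Kqq'e$ having no other prime factor in $(z^{\eta/2},z]$ have density $\gg_\eta1/(qq'e)$. Summing over $q,q',e$ gives $N_p(x,m)\gg_\eta x$ for all large $x$, and this holds for arbitrarily large $m$.
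\end{proof}

\end{document}
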